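# Folded Weinstein structures from a theta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breen proved that every closed, oriented, even-dimensional, stably almost complex manifold has a folded Weinstein structure. His proof rests on the Honda–Huang approximation theorem for convex hypersurfaces. We give a short proof that uses no convex hypersurface theory. The Honda–Huang theorem is replaced by an explicit local formula, built from a theta function, which produces the 1-form and its Lyapunov function together.

## 1. Introduction

Let $\Sigma$ be a closed oriented manifold of dimension $2n\ge2$. A *folded Weinstein structure* [Br] consists of a 1-form $\lambda$ and a Morse function $\phi$ with the following properties.

1. The form $(d\lambda)^n$ vanishes transversally along a hypersurface $\Gamma$. Put $R_\pm=\{\pm(d\lambda)^n>0\}$.
2. The form $\lambda$ restricts to a positive contact form on $\Gamma=\partial\overline{R}_+$. In particular $d\lambda|_\Gamma$ has maximal rank, so $d\lambda$ is folded symplectic.
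3. $\Gamma=\phi^{-1}(0)$ is a regular level, and the Liouville field $X_\lambda$ is gradient-like for $\pm\phi$ on $R_\pm$. That is, $\pm X_\lambda\phi\ge c(|X_\lambda|^2+|d\phi|^2)$ for some positive continuous function $c$ on $R_\pm$.

**Theorem** ([Br, Theorem 1.6]). *If $\Sigma$ has a stable almost complex structure, meaning a complex structure on $T\Sigma\oplus\mathbb R^2$, then $\Sigma$ has a folded Weinstein structure.*

**Previous work.** Cannas da Silva [Ca] obtained a folded symplectic form under the same hypothesis, and Baykur [Ba] proved the theorem in dimension four. Breen's proof puts a contact structure on $\Sigma\times\mathbb R$ by Gromov's h-principle. It then invokes the theorem of Honda and Huang [HH] that every closed hypersurface is $C^0$-close to a Weinstein convex one.

Nearly all the difficulty lies in that theorem. The simplest proof of it that I know is due to Eliashberg and Pancholi [EP]. They construct trapping plugs by an induction that carries along two-parameter families of isotopies. They then follow trajectories through a generic system of plugs and build a Lyapunov function handle by handle.

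**What is new.** The new ingredient is Proposition 2, proved by formula (6). It modifies a 1-form in a flow box so that a given function, suitably altered, becomes a Lyapunov function. The verification is one pointwise inequality, the same in every dimension. There is no induction on dimension, no trapping or holonomy estimate, and no normal form near the fold. We modify only the 1-form and never move a hypersurface, so the ambient approximation theorem is neither used nor reproved.

Besides basic differential topology (the theorems of Darboux and Sard, and stable manifolds), we use one result, which Breen also uses.

**Gromov's theorem** ([Gr]; see [EM, §10.3]). *An open manifold that carries a cooriented hyperplane field with a complex structure admits a contact form.*

**Borrowed ideas.** Giroux [Gi2] showed how approximately holomorphic functions give contact Morse functions, building on Donaldson's Gaussian sections and rescaling [Do]. We need only an exact periodic model, for which the ordinary Sard theorem suffices. The disjoint transversals of Step 2 go back to Wilson [Wi]. Step 3 combines a general position argument from [HH] with the rearrangement argument of [Mi, §4]. Step 4 adapts a trick of Salamon recorded in [EP].

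## 2. Morse pairs

Let $\beta$ be a 1-form on an oriented $2n$-manifold with positive volume form $\Omega$. Define its characteristic vector field $Z$ (cf. [Gi1]) and a function $D$ by
$$\iota_Z\Omega=\beta\wedge(d\beta)^{n-1},\qquad D\,\Omega=(d\beta)^n .$$
For any function $\phi$,
$$(Z\phi)\,\Omega=d\phi\wedge\beta\wedge(d\beta)^{n-1}.\tag{1}$$
Where $D\neq0$, the Liouville field of $\beta$ is $nZ/D$. Replacing $\beta$ by $e^k\beta$ has the effect
$$Z\mapsto e^{nk}Z,\qquad D\mapsto e^{nk}(D+nZk).\tag{2}$$

Call a point $p$ *good* for $(\beta,\phi)$ if either

- $Z\phi(p)>0$, or
- $p$ is a nondegenerate critical point of $\phi$, $\beta(p)=0$, $D(p)\ne0$, and $Z\phi\ge c|d\phi|^2$ near $p$ for some $c>0$.

In the second case, $p$ is *positive* or *negative* according to the sign of $D(p)$. The points that are not good form a closed set, the *bad set*. If it is empty, $(\beta,\phi)$ is a *Morse pair*. These notions are unchanged when $\beta$ or $\Omega$ is multiplied by a positive function.

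We need two standard facts.

**Product form.** Where $Z\ne0$, the kernel of $d\beta|_{\ker\beta}$ is a line. This line annihilates $\beta\wedge(d\beta)^{n-1}$, so it is spanned by $Z$. Thus the direction of $Z$ is characterized by $\beta(Z)=0$ and $\iota_Zd\beta\in\mathbb R\beta$. In particular, $\mathcal L_Z\beta$ is a multiple of $\beta$. If $T$ is a hypersurface transverse to $Z$, then $\alpha=\beta|_T$ is a contact form. In flow coordinates $T\times I$ we therefore have $\beta=e^k\alpha$ for some function $k$.

**Adding a contact flow.** Let $(T,\alpha)$ be a contact manifold of dimension $2n-1$ with Reeb field $R$. The contact vector field $V_u$ of a function $u$ is defined by
$$\alpha(V_u)=u,\qquad \iota_{V_u}d\alpha=(Ru)\alpha-d_Tu.$$
Allow $u$ to depend also on $s\in\mathbb R$, and give $T\times\mathbb R$ the volume form $\Omega=ds\wedge\alpha\wedge(d\alpha)^{n-1}$. Then
$$\beta=\alpha-u\,ds\quad\Longrightarrow\quad Z=\partial_s+V_u.\tag{3}$$
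Indeed, $\partial_s+V_u$ lies in $\ker\beta$, its contraction with $d\beta$ is $(Ru)\beta$, and $Zs=1$ by (1).

## 3. A periodic gradient field that is contact

Let $E=\mathbb R\times\mathbb C^{n-1}$ be the Heisenberg group, with coordinates $z$ and $w_j=x_j+iy_j$ and product
$$(z,w)(z',w')=\big(z+z'-\tfrac12\operatorname{Im}(\bar w\cdot w'),\ w+w'\big).$$
The standard contact form $\alpha=dz+\frac12\sum(x_jdy_j-y_jdx_j)$ is left-invariant, as is the frame
$$R=\partial_z,\qquad X_j=\partial_{x_j}+\tfrac{y_j}2\partial_z,\qquad Y_j=\partial_{y_j}-\tfrac{x_j}2\partial_z .$$
We declare this frame orthonormal and measure all derivatives in it. We have
$$V_u=uR+\sum_j\big((X_ju)Y_j-(Y_ju)X_j\big).$$
If $L>0$ and $L^2\in4\pi\mathbb Z$, then $\Lambda=2\pi\mathbb Z\times(L\mathbb Z[i])^{n-1}$ is a discrete subgroup with compact quotient. *Periodic* will mean invariant under left translation by $\Lambda$.

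**Lemma 1.** *For large $L$ there are periodic functions $h,H$ on $E$ such that $h$ is Morse and*
$$V_H=\nabla h,\qquad Rh=H,\qquad RH=-h.$$
*At each critical point of $h$ we have $H=0$, $dH=-h\alpha$ and $h\ne0$.*

*Proof.* The three identities say that $F=H+ih$ satisfies
$$RF=iF,\qquad (X_j+iY_j)F=0.\tag{4}$$
Since $X_j+iY_j=2\partial_{\bar w_j}-\frac i2w_j\partial_z$, these equations hold for the $2n-1$ Gaussians
$$G=\ell(w)\,e^{iz-|w|^2/4},\qquad \ell\in\{1,\ iw_j,\ w_j\}.$$
The differentials of their imaginary parts at the origin form the basis $dz,dx_j,dy_j$.

Given $p_0\in E$, form the theta series
$$F(p)=\sum_{v\in(L\mathbb Z[i])^{n-1}}G\big(p_0^{-1}\,(0,v)\,p\big).$$
Each converges locally uniformly with all derivatives, is periodic, and solves (4). At $p=p_0$, the argument of the term $v=0$ is the origin, and the argument of the term $v$ has $w$-coordinate $v$. The other terms therefore contribute at most
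$$\mathrm{const}\sum_{v\neq0}(1+|v|^2)e^{-|v|^2/4}$$
to the first derivatives at $p_0$. This tends to $0$ as $L\to\infty$, uniformly in $p_0$.

So for one large $L$, the differentials $d\operatorname{Im}F$ of periodic solutions span every cotangent space. By compactness, finitely many solutions suffice. By Sard's theorem, a generic real linear combination $F$ of them has $h=\operatorname{Im}F$ Morse.

At a critical point of $h$, (4) gives $H=0$ and $dH=-h\alpha$. If also $h=0$, then $dF=0$ there. Since $F(z+t,w)=e^{it}F(z,w)$, a whole line would then be critical for $h$, which is impossible. ∎

Fix $h$ and $H$, and let $Q$ be the critical set of $h$. Choose a smooth $\eta:\mathbb R\to\mathbb R$ with $\eta(t)=1/t$ near the finitely many critical values, and put $\zeta=-H\eta(h)$. Then
$$\zeta=0\ \text{ and }\ d\zeta=\alpha\ \text{ at points of }Q,\qquad |R\zeta-1|+|\zeta H|\le\mathrm{const}\,|\nabla h|^2\ \text{ on }E.\tag{5}$$
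For the inequality, note that $R\zeta-1=(h\eta(h)-1)-H^2\eta'(h)$. The first term is periodic and vanishes near $Q$, and $|H|=|Rh|\le|\nabla h|$.

## 4. The local formula

On $E\times\mathbb R_s$ take $\Omega=ds\wedge\alpha\wedge(d\alpha)^{n-1}$, so that the characteristic field of $\alpha$ is $\partial_s$. A subscript $s$ denotes $\partial_s$.

**Proposition 2.** *Let $U\subset E\times\mathbb R$ be open, and let $\psi:U\to\mathbb R$ be smooth with $B=\{\psi_s\le0\}$ compact. Then there is a Morse pair on $U$ that equals $(\alpha,\psi)$ outside a compact set.*

The idea is to add a large multiple of $\nabla h$ to the characteristic field, and a small multiple of $h$ to the function, at a very fine scale. The function then increases along the field except near the vertical lines over $Q$. On those lines, an exact term gives the vertical speed the same sign as the vertical derivative of the function.

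*Proof.* **Cutoffs.** After shrinking $U$ around $B$, we may assume that $\psi$ extends to a compactly supported function on $E\times\mathbb R$. Choose $\kappa_0,\chi_0\in C_c^\infty(U,[0,1])$ such that $\kappa_0=1$ on an open set $N_0\supset B$ and $\chi_0=1$ near $\operatorname{supp}\kappa_0$. Fix $m,\varepsilon\in(0,1]$ with
$$\psi_s\ge m\ \text{ on }\operatorname{supp}\chi_0\setminus N_0,\qquad \varepsilon\max|\partial_s\chi_0|\,\max|h|\le m^2/2 .$$

**Rescaling.** For $0<\delta\le1$, let $\Delta(z,w,s)=(\delta^2z,\delta w,s)$. Since $\Delta^*\alpha=\delta^2\alpha$, it suffices to treat $\tilde\psi=\psi\circ\Delta$ on $\Delta^{-1}U$ for one value of $\delta$. Put
$$\kappa=\kappa_0\circ\Delta,\qquad \chi=\chi_0\circ\Delta,\qquad N=\Delta^{-1}N_0.$$
The map $\Delta$ multiplies $X_j,Y_j$ by $\delta$ and $R$ by $\delta^2$. Hence each derivative of $\tilde\psi,\kappa,\chi$ is bounded independently of $\delta$, and is $O(\delta)$ if it involves an $E$-direction.

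We next flatten $\tilde\psi$ near $Q\times\mathbb R$. Fix a periodic family of bump functions $\rho_q$ on $E$, for $q\in Q$, with disjoint supports and with $\rho_q=1$ on a ball $O_q$ of fixed radius about $q$. Choose Morse functions $g_q:\mathbb R\to\mathbb R$ within $\delta$ of $\tilde\psi(q,\cdot)$ in $C^2$. Set
$$f=\tilde\psi+\chi\sum_q\rho_q\,\big(g_q(s)-\tilde\psi\big),\qquad b=\kappa\,(f_s-1).$$
By the mean value theorem, $f-\tilde\psi=O(\delta)$ in $C^2$. Consequently:

$(*)$ The functions $f,b,\chi$ and their first derivatives are bounded independently of $\delta$. Their first derivatives along $E$ are $O(\delta)$. On $N\cap(O_q\times\mathbb R)$ these $E$-derivatives vanish, since there $f=g_q(s)$, $b=g_q'(s)-1$ and $\chi=1$.

**The formula.** For a constant $C>0$, define
$$\boxed{\ \beta=\alpha-C\chi H\,ds+d(b\zeta),\qquad \phi=f+\varepsilon\chi h.\ }\tag{6}$$
Outside $\operatorname{supp}\chi$ this is the pair $(\alpha,\tilde\psi)$, which is good there. We will choose $C$ first and $\delta$ afterwards.

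First compute $Z\phi$ as if $f,b,\chi$ depended only on $s$. The exact term does not affect $d\beta$, so (1) and (3) give
$$(Z\phi)\,\Omega=\big((\partial_s+C\chi\nabla h)\phi\big)\,\Omega+d\phi\wedge d(b\zeta)\wedge(d\alpha+C\chi\,ds\wedge dH)^{n-1}.$$
The four forms $d\phi,d(b\zeta),ds,dH$ lie in the span of $ds,dh,dH$, so their wedge product is zero. The last summand is therefore
$$d\phi\wedge d(b\zeta)\wedge(d\alpha)^{n-1}=\big(\phi_s\,b\,R\zeta-b_s\zeta\,R\phi\big)\,\Omega .$$
Using $Rh=H$, and $\chi=1$ near $\operatorname{supp}b$, we obtain
$$Z\phi=(1+b)f_s+\varepsilon\chi_sh+C\varepsilon\chi^2|\nabla h|^2+\big[\,bf_s(R\zeta-1)-\varepsilon b_s\zeta H\,\big].\tag{7}$$

Now return to the actual $f,b,\chi$. By (1), $Z\phi$ is a polynomial in $f,b,\chi,h,H,\zeta$ and their first derivatives. Formula (7) is the result of setting the $E$-derivatives of $f,b,\chi$ to zero in this polynomial. By $(*)$, for fixed $C$, (7) therefore holds up to a uniform error $O(\delta)$, and it holds exactly on each $N\cap(O_q\times\mathbb R)$.

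The bracket in (7) vanishes unless $\chi=1$. By (5) and $(*)$, its absolute value is at most $\mathrm{const}\,|\nabla h|^2$, with a constant independent of $C$ and $\delta$. Fix $C$ so that $C\varepsilon$ exceeds this constant by at least $1$. Then
$$Z\phi\ \ge\ \kappa f_s^2+(1-\kappa)f_s+\varepsilon\chi_sh+\chi^2|\nabla h|^2-O(\delta),\tag{8}$$
again with no error term on $N\cap(O_q\times\mathbb R)$.

**Every point of $\operatorname{supp}\chi$ is good for small $\delta$.** There are three cases.

*Outside $N$.* Here $f_s\ge m-O(\delta)$, so (8) gives $Z\phi\ge m^2/2-O(\delta)>0$.

*In $N$, outside all the sets $O_q\times\mathbb R$.* Here $\kappa=\chi=1$, and $|\nabla h|$ has a positive lower bound by periodicity. So $Z\phi\ge|\nabla h|^2-O(\delta)>0$.

*In $N\cap(O_q\times\mathbb R)$.* Here $\phi=g_q(s)+\varepsilon h$ is Morse, and (8) gives
$$Z\phi\ge (g_q')^2+|\nabla h|^2\ge|d\phi|^2 .$$
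At a critical point $(q,s_0)$, Lemma 1 and (5) give
$$\beta=(1+b)\alpha=g_q'(s_0)\,\alpha=0,$$
$$(d\beta)^n=nC\,ds\wedge dH\wedge(d\alpha)^{n-1}=-nC\,h(q)\,\Omega\neq0.$$
So these points are good too. ∎

## 5. Proof of the theorem

### Step 1. A pair that is good at the zeros of $Z$

The stable almost complex structure makes $T(\Sigma\times\mathbb R)\oplus\mathbb R$ a complex bundle. The maximal complex subbundle of $T(\Sigma\times\mathbb R)$ is a coorientable hyperplane field. By Gromov's theorem, $\Sigma\times\mathbb R_t$ has a contact form $\gamma$. Let $\beta$ be its restriction to $\Sigma\times\{0\}$.

The form $\iota_{\partial_t}(\gamma\wedge(d\gamma)^n)$ restricts to a volume form on $\Sigma$, and it would vanish at a common zero of $Z$ and $D$. So there is no common zero, and the zeros of $Z$ are exactly those of $\beta$. Having no common zero is a $C^1$-open condition on $\beta$, so we may perturb $\beta$ to be transverse to the zero section.

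Let $v$ be a vector field equal to the Euler field $\sum x_i\partial_{x_i}$ in a chart centered at each of the finitely many zeros. Replace $\beta$ by $\beta+\tau\,\iota_vd\beta$ with $\tau>0$ small. The zeros do not change, and the linearization $A$ of the Liouville field at a zero becomes $(A+\tau)/(1+2\tau)$. Hence the zeros of $Z$ are now hyperbolic.

At a zero, let $A$ now denote the linearization of $Z$, and split $x=x_++x_-$ into unstable and stable parts. The nondegenerate quadratic form
$$\int_0^\infty\big(|e^{-tA}x_+|^2-|e^{tA}x_-|^2\big)\,dt$$
has derivative $|x_+|^2+|x_-|^2+O(|x|^3)$ along $Z$. Choose $\psi_0:\Sigma\to\mathbb R$ equal to these forms near the zeros. The bad set $K$ of $(\beta,\psi_0)$ is then compact and contains no zero of $Z$.

### Step 2. A Morse pair

By the product form and Darboux's theorem, each point of $K$ is the center of a *flow box*. This is a chart $W\times(-2,2)$, with $W\subset E$ open, in which $\beta$ and $Z$ are positive multiples of $\alpha$ and $\partial_s$. Choose finitely many boxes $W_i\times(-2,2)$ and compact sets $K_i\subset W_i$ such that the sets $K_i\times[-1,1]$ cover $K$.

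A *plate* in box $i$ is a set $P\times\{t\}$, where $P\subset W_i$ is a closed ball and $1<t<2$. We choose finitely many plates, pairwise disjoint in $\Sigma$, such that for each $i$ the interiors of the balls used in box $i$ cover $K_i$.

This is done one box at a time. For $p\in K_i$, the segment $\{p\}\times(1,2)$ is transverse to the plates of the earlier boxes, so it is not contained in their union. That union is closed, so it misses $P\times J$ for some ball $P$ around $p$ and some open interval $J\subset(1,2)$. Finitely many such balls cover $K_i$ by their interiors. Place them at distinct heights in their respective intervals.

Thicken the plates to pairwise disjoint slabs $P\times[t,t']$ with $t<t'<2$. For each slab, take a function $a(p)r(s)$ on its box, extended by zero, such that:

- $a\ge0$ and $\{a>0\}=\operatorname{int}P$;
- $r$ has compact support in $(-2,2)$, with $r'>0$ on $[-1,1]$ and $r'\ge0$ outside $(t,t')$.

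Let $\theta$ be the sum of these functions. It vanishes near the zeros of $Z$. Outside the interiors of the slabs we have $Z\theta\ge0$, with strict inequality at points of $K$. By compactness, for large $M$ the bad set of $(\beta,\psi_0+M\theta)$ lies in the slabs.

Choose disjoint neighborhoods of the slabs, each inside its box, where $\beta=e^k\alpha$. Apply Proposition 2 to $\psi_0+M\theta$ in each of them, and multiply the resulting form by $e^k$. This gives a Morse pair $(\beta,\phi)$ on $\Sigma$.

### Step 3. Putting the positive points below the negative ones

At a critical point, the inequality $Z\phi\ge c|d\phi|^2$ shows that the Hessian of $\phi$ strictly increases along nonzero orbits of the linearized flow. So the point is a hyperbolic zero of $Z$. The linearized flow multiplies the symplectic form $d\beta$ by $e^{tD/n}$. Hence the stable subspace of a positive point and the unstable subspace of a negative point are isotropic, and have dimension at most $n$.

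Make the critical values distinct by adding to $\phi$ a $C^1$-small function that is locally constant near the critical points. Suppose a negative point $p$ lies immediately below a positive point $q$. Choose
$$c_0<\phi(p)<c_1<\phi(q)<c_2$$
with no other critical values in $[c_0,c_2]$. The level $T=\phi^{-1}(c_1)$ has the contact form $\alpha=\beta|_T$. It meets the unstable manifold of $p$ and the stable manifold of $q$ in spheres $S_p$ and $S_q$, possibly empty, of dimension at most $n-1$.

Finitely many contact vector fields span all tangent spaces of $T$. By Sard's theorem, the time-one flow of a generic small linear combination $V_u$ of them makes $S_p$ transverse to $S_q$. Since $\dim T=2n-1$, it makes them disjoint.

On a thin collar below $T$, take flow coordinates with $s=\phi$ and write $\beta=e^k\alpha$. Replace $\beta$ by $e^k(\alpha-\sigma(s)u\,ds)$, where $\sigma$ is a bump function of integral $1$ supported inside the collar. By (3), we still have a Morse pair, and $S_p$ has been moved by the time-one flow of $V_u$. So now $S_p\cap S_q=\emptyset$.

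Take $\mu:T\to[0,1]$ equal to $0$ near $S_p$ and to $1$ near $S_q$. As in [Mi, §4], it extends smoothly to $\phi^{-1}[c_0,c_2]$ with $Z\mu=0$, with $\mu=0$ near $p$ and with $\mu=1$ near $q$. Let $G_0,G_1$ be diffeomorphisms of $[c_0,c_2]$, equal to the identity near the ends, with $G_0(\phi(p))=\phi(q)$ and $G_1(\phi(q))=\phi(p)$. On $\phi^{-1}[c_0,c_2]$, replace $\phi$ by
$$(1-\mu)\,G_0(\phi)+\mu\,G_1(\phi).$$
This multiplies $Z\phi$ by a positive function, and gives a Morse pair in which the two critical values are exchanged.

After finitely many exchanges and the addition of a constant, $\phi<0$ at all positive points and $\phi>0$ at all negative points. In particular, $\Gamma=\phi^{-1}(0)$ is a regular level.

### Step 4. Rescaling the form

Multiply $\beta$ by $e^k$, where $k$ is any function equal to $-\phi D/(nZ\phi)$ near $\Gamma$. By (2), the new $D$ vanishes on $\Gamma$. Hence $D=-\phi\,a$ for a smooth function $a$, and $a>0$ at the critical points by Step 3.

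Since $Z\phi>0$ at all other points, compactness gives $a+nM\,Z\phi>0$ everywhere for large $M$. Put $\lambda=e^{-M\phi^2/2}\beta$. By (2),
$$(d\lambda)^n=-\phi\,e^{-nM\phi^2/2}\,(a+nM\,Z\phi)\,\Omega .$$
So $(d\lambda)^n$ vanishes transversally, exactly along $\Gamma$, and $R_\pm=\{\pm\phi<0\}$. This is condition 1.

Along $\Gamma$ we have $d\phi\wedge\lambda\wedge(d\lambda)^{n-1}>0$ by (1), and $\phi$ increases out of $R_+$. This is condition 2.

On $R_\pm$, the Liouville field $X_\lambda$ is a positive multiple of $\pm Z$. So $\pm X_\lambda\phi>0$ away from the critical points. Near a critical point, $\pm X_\lambda\phi\ge c|d\phi|^2$. Also $|X_\lambda|\le\mathrm{const}\,|d\phi|$ there, because $X_\lambda$ vanishes at the point and $\phi$ is Morse. This is condition 3, and the theorem is proved. ∎

## 6. Addendum: the correspondence with convex hypersurfaces

The proof above does not use Breen's correspondence [Br, Theorem 1.5], but formula (2) gives that too in a few lines. It says that a contact hypersurface $(\Gamma,\xi)$ in $\Sigma$ is the contact fold of a form $\lambda$ satisfying conditions 1 and 2 if and only if it is the dividing set of $\Sigma\times\{0\}$, for some contact structure on $\Sigma\times\mathbb R$ in which $\Sigma\times\{0\}$ is convex.

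By flowing along the transverse contact field, the latter means that there is a $t$-invariant contact form $u\,dt+\beta$ with $\Gamma=\{u=0\}$ and $\xi=\ker\beta|_\Gamma$. The contact condition reads $uD-nZu>0$.

Given $\lambda$, take $\beta=\lambda$. Then $\Gamma=\{D=0\}$, and $ZD<0$ near $\Gamma$. For $u=\arctan(D/\epsilon)$,
$$uD-nZu=D\arctan(D/\epsilon)-\frac{n\epsilon\,ZD}{D^2+\epsilon^2}.$$
This is positive on a fixed neighborhood of $\Gamma$ for every $\epsilon>0$, and on its complement for small $\epsilon$.

Conversely, given $u\,dt+\beta$, we have $Zu<0$ on $\Gamma$. As in Step 4, rescale the contact form so that $D=ua$ with $a$ smooth. For $\lambda=\beta/\sqrt{u^2+\epsilon^2}$, formula (2) shows that $(d\lambda)^n$ is a positive multiple of
$$u\,(uD-nZu+\epsilon^2a)\,\Omega.$$
For small $\epsilon$ this gives condition 1, and $Zu<0$ gives condition 2. ∎

Breen's further result on folded Lefschetz fibrations takes a folded Weinstein structure as input and is not reproved here.

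## References

- **[Ba]** R. İ. Baykur, *Kähler decomposition of 4-manifolds*, Algebr. Geom. Topol. 6 (2006); arXiv:math/0601396.
- **[Br]** J. Breen, *Folded symplectic forms in contact topology*, arXiv:2311.16058.
- **[Ca]** A. Cannas da Silva, *Fold-forms for four-folds*, J. Symplectic Geom. 8 (2010); arXiv:0909.4067.
- **[Do]** S. K. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).
- **[EM]** Y. Eliashberg and N. Mishachev, *Introduction to the h-principle*, Grad. Stud. Math. 48, AMS, 2002.
- **[EP]** Y. Eliashberg and D. Pancholi, *Honda–Huang's work on contact convexity revisited*, arXiv:2207.07185.
- **[Gi1]** E. Giroux, *Convexité en topologie de contact*, Comment. Math. Helv. 66 (1991).
- **[Gi2]** E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM 2002, Vol. II.
- **[Gr]** M. Gromov, *Stable mappings of foliations into manifolds*, Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969).
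- **[HH]** K. Honda and Y. Huang, *Convex hypersurface theory in contact topology*, arXiv:1907.06025; current version by J. Breen, A. Christian, K. Honda and Y. Huang.
- **[Mi]** J. Milnor, *Lectures on the h-cobordism theorem*, Princeton University Press, 1965.
- **[Wi]** F. W. Wilson, *On the minimal sets of non-singular vector fields*, Ann. of Math. 84 (1966).
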